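\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tcolorbox,hyperref}
\declaretheorem{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\topv}{\mathsf{top}}
\newcommand{\nxt}{\mathsf{next}}

\title{Reachability for Two Translating Polygons\\ is Decidable in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Two-Robot Reachability problem, two robots translate in a polygonal domain with $n$ vertices, and we must decide whether they can move from given start positions to given target positions without collisions. Sharir and Sifrony [Ann.\ Math.\ Artif.\ Intell., 1991] solved the problem in $O(n^2)$ time, and this has remained the best bound even for two unit squares. We give a deterministic $n\log^{O(1)}n$-time algorithm for every fixed pair of convex polygons, which is optimal up to logarithmic factors. The domain may have holes, and nothing is assumed about its density, spread or clearance. The algorithm also handles non-convex robots that admit no exact fit with each other, as well as tethered robots.
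\end{abstract}

\section{Introduction}
Let $W\subseteq\R^2$ be a closed polygon, possibly with holes, and let $A$ and $B$ be two simple polygons, called \emph{robots}. A \emph{configuration} is a pair $(x,y)\in\R^2\times\R^2$. It is \emph{free} if the translates $A+x$ and $B+y$ lie in $W$ and have disjoint interiors. We study the following problem for a fixed pair of robots.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Two-Robot Reachability}\\
\textbf{Input:} A domain $W$ with $n$ vertices and free configurations $s=(s_A,s_B)$, $t=(t_A,t_B)$.\\
\textbf{Output:} Whether a continuous path of free configurations leads from $s$ to $t$.
\end{tcolorbox}

For a single convex robot, reachability has been known to take near-linear time since the work of Kedem et al.~\cite{KLPS}. The study of two robots began with Schwartz and Sharir~\cite{SS83}, who gave an $O(n^3)$-time algorithm for two disks. Yap~\cite{Yap} improved the bound to $O(n^2)$. Sharir and Sifrony~\cite{SS91} then gave a general $O(n^2)$-time method that covers disks and convex translating objects. Aronov et al.~\cite{ABSSV} obtained $O(n\log n)$ time, but only for robots of bounded reach in environments of low density. For general domains, recent work still quotes the algorithm of Sharir and Sifrony as the state of the art~\cite{AH,AHSS}, even for two unit squares~\cite{AHSS}. This leaves a basic question.

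\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textbf{Question:} Can \textsc{Two-Robot Reachability} be solved in subquadratic time?
\end{tcolorbox}

The set of free configurations can have quadratic complexity, so a faster algorithm cannot construct it. Moreover, a closely related problem is known to be hard. Deciding whether two points can traverse two given planar curves while staying close to each other (the weak Fr\'echet distance) needs nearly quadratic time under the Strong Exponential Time Hypothesis~\cite{BOS}.

We answer the question affirmatively for polygonal robots. The two robots have disjoint interiors exactly when $y-x$ belongs to
\[
\Omega=\R^2\setminus\{p-q: p\in\inte A,\ q\in\inte B\}.
\]
A \emph{wedge} is a closed region bounded by two distinct rays with a common apex. It may be convex, reflex or a half-plane. We call the pair $(A,B)$ \emph{regular} if every point of $\partial\Omega$ has a neighborhood in which $\Omega$ coincides with a wedge. Every pair of convex polygons is regular, since $\R^2\setminus\Omega$ is then an open convex polygon. For non-convex robots, regularity excludes exact fits, such as a peg in a slot of the same width.

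\begin{restatable}{theorem}{main}\label{thm:main}
For every fixed regular pair of polygons, and in particular for every fixed pair of convex polygons, \textsc{Two-Robot Reachability} can be solved deterministically in $n\log^{O(1)}n$ time.
\end{restatable}

\noindent
The constant factor depends on the two robots, including their relative size, but not on $W$. The exponent of the logarithm is an absolute constant. We work in the real RAM model with the floor function. The algorithm decides reachability and does not write out a motion.

The algorithm cuts the free space of each robot into pieces so that only near-linearly many pairs of pieces interact. A single pair may still give a quadratic number of combinatorially different configurations. The main step (Lemma~\ref{lem:key}) determines the connectivity within such a pair in time nearly linear in the \emph{sum} of the sizes of the two pieces. It rests on the fact that the boundary of a robot's free space is short inside every small square, which arbitrary curves need not be.

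\subsection{Other work on coordinated motion}
When the number of robots is part of the input, reachability is PSPACE-hard already for unit squares~\cite{SH}. Much recent work concerns motions of minimum length. There is an approximation scheme for two squares~\cite{AHSS}, an exact algorithm for two squares in a rectilinear domain~\cite{ABHSS}, and an approximation scheme for several polygonal robots~\cite{BLSX}. Har-Peled and Raichel~\cite{HR} coordinate two agents on arbitrary simplicial complexes in quadratic time. If rotation is allowed, even a single rod has a conditional quadratic lower bound~\cite{Fischer}.

\section{Reducing to pairs of pieces}\label{sec:reduction}
Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n$. Distances are measured in the $\ell_\infty$ norm, and lengths of segments are Euclidean. Squares are closed and axis-parallel, and $S(c,r)$ is the square with center $c$ and side $2r$. A \emph{polygonal set} $a$ is a finite union of closed triangles, segments and points. Its \emph{size} $|a|$ is the number of vertices and edges on its boundary. Since lower-dimensional parts are allowed, we need no general position assumption.

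Two segments \emph{cross} if they are not parallel and share a point interior to both. If two segments do not cross, their distance is attained at an endpoint of one of them.

We choose the reference points so that both robots contain the origin in their interiors. As $\partial\Omega$ is compact and the pair is regular, we can scale the instance by a constant to obtain the following property.
\begin{equation}\label{eq:local}
\text{In every square of side $6$, the set $\Omega$ coincides with $\emptyset$, with $\R^2$, or with a wedge.}
\end{equation}
A set is \emph{small} if it fits in a square of side $3$. Fix a constant $D$ such that $\Omega$ contains every vector of norm greater than $D$.

\subsection{The free space of one robot}
Let $F_A=\{x:A+x\subseteq W\}$, and define $F_B$ likewise. Both lie in $\inte W$. We use the following classical result.

\begin{fact}[\cite{KLPS}; see {\cite[Chapter 13]{BCKO}}]\label{fact:klps}
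For a triangle $\Delta$, the set $F_\Delta=\{x:\Delta+x\subseteq W\}$ is a polygonal set of size $O(n)$ and can be computed in $O(n\log^2n)$ time.
\end{fact}

Call a segment \emph{sliding} if a translation by a vector of length $O(1)$ moves it into an edge of $W$. The next proof uses a technique that Bandyapadhyay et al.~\cite{BLLSX} applied to Minkowski sums with a disk: within a small cell, the boundary splits into $O(1)$ monotone parts, and this leads to a linear bound on intersections. Property (i) is a local form of the $c$-packedness of Driemel et al.~\cite{DHW}.

\begin{lemma}\label{lem:free}
The set $F_A$ can be computed in $\Ot(n)$ time as a polygonal set of size $O(n)$ with the following properties. The same holds for $F_B$.
\begin{enumerate}
\item[(i)] For $h=O(1)$, the part of $\partial F_A$ in any square of side $h$ has length $O(h)$. Consequently, for every constant $c>0$, such a square meets $O(1)$ edges of length at least $ch$.
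\item[(ii)] Every edge is sliding or has length $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Triangulate $A$. Then $F_A$ is the intersection of the $O(1)$ sets $F_\Delta$ over the triangles $\Delta$. We first prove both properties for $F_\Delta$.

If $x\in\partial F_\Delta$, then $\Delta+x$ contains a point $q\in\partial W$. The triangle $q-\Delta$ contains $x$, and its interior is disjoint from $F_\Delta$. This triangle has a fixed shape. So there are constants $r,\gamma>0$ and a direction $u(x)$ such that $F_\Delta$ avoids the open circular sector with apex $x$, radius $r$ and directions within angle $2\gamma$ of $u(x)$.

Round each $u(x)$, with error at most $\gamma$, to one of $O(1)$ directions. If two points $x,x'$ at Euclidean distance less than $r$ receive the same direction $u$, then $x'-x$ makes an angle of at least $\gamma$ with both $u$ and $-u$. Hence projection along $u$ shrinks their distance by a factor of at most $1/\sin\gamma$. In a square of side $h<r/2$, the points receiving $u$ therefore have total length $O(h)$. Any square of side $O(1)$ is covered by $O(1)$ such squares, which proves the length bound. Applying it to the concentric square of side $3h$ bounds the number of long edges.

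At each point of $\partial F_\Delta$, a vertex of $\Delta$ touches an edge of $W$, or an edge of $\Delta$ touches a vertex of $W$. The positions realizing one such contact form a segment, which is sliding in the first case and has length $O(1)$ in the second. We subdivide $\partial F_\Delta$ at the $O(n)$ endpoints of these segments. Each edge then lies in one of them, which gives (ii).

Both properties pass to the intersection $F_A$. It remains to count the crossings between an edge $f$ of $F_\Delta$ and an edge $g$ of $F_{\Delta'}$, where $f$ is not longer than $g$. If $f$ has length $O(1)$, we charge the crossing to $f$. By (i), each edge is charged $O(1)$ times. Otherwise both edges are sliding. Their translates lie on different edges of $W$, so they do not cross, and they are at distance $O(1)$. Thus an endpoint of one of $f,g$ is within distance $O(1)$ of the other edge, and we charge that endpoint. By (i), each endpoint is charged $O(1)$ times. So there are $O(n)$ crossings, and a plane sweep computes $F_A$.
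\end{proof}

Let $P$ and $Q$ be the connected components of $F_A$ and $F_B$ containing $s_A$ and $s_B$. If $t\notin P\times Q$, the answer is no. Otherwise, for $a\subseteq P$ and $b\subseteq Q$, write
\[
X(a,b)=\{(x,y)\in a\times b: y-x\in\Omega\}.
\]
We must decide whether $s$ and $t$ lie in the same component of $X(P,Q)$. All sets we consider are compact and polyhedral, so their components are path-connected.

We will cut along squares that meet few edges. The averaging argument for finding them is standard; see~\cite{HP} for its use with $c$-packed segments.

\begin{lemma}\label{lem:ring}
Let $E$ be a set of segments and points whose total length inside $S(c,2r)$ is at most $\lambda r$. In $\Ot(|E|)$ time we can find concentric squares $S(c,r)\subsetneq S^-\subsetneq S\subsetneq S^+\subsetneq S(c,2r)$ such that $S^+\setminus\inte S^-$ contains no endpoint of an element of $E$, and each of $\partial S^-$, $\partial S$, $\partial S^+$ meets $E$ in at most $\lambda$ points.
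\end{lemma}
\begin{proof}
Let $N(\rho)$ count the intersections of $E$ with $\partial S(c,\rho)$. The distance from $c$ is convex and $1$-Lipschitz along each segment, so $\int_r^{2r}N(\rho)\,d\rho\le\lambda r$. Call $\rho$ critical if it is the distance from $c$ to an element of $E$ or to one of its endpoints. The function $N$ is constant between consecutive critical values. After sorting them, we find an open subinterval of $(r,2r)$ without critical values on which $N\le\lambda$, and we take three radii from it.
\end{proof}

\subsection{Cutting the free spaces}
Consider the unit grid. Let $U$ be the union of the $O(n)$ grid squares within distance $D+3$ of a vertex of $P$ or $Q$.

\begin{lemma}\label{lem:pieces}
In $\Ot(n)$ time we can compute a graph $H_P$ whose nodes are connected polygonal subsets of $P$, called \emph{pieces}, with the following properties. The same holds for $Q$.
\begin{enumerate}
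\item[(a)] The pieces have total size $O(n)$ and include $\{s_A\}$ and $\{t_A\}$. The graph has degree $O(1)$. Of any two adjacent pieces, one is a segment or a point contained in the other.
\item[(b)] For every $x\in P$, the pieces containing $x$ induce a nonempty connected subgraph.
\item[(c)] Every grid square meets $O(\log n)$ pieces. For any $O(n)$ grid squares, these pieces can be listed in $\Ot(n)$ total time.
\item[(d)] Every piece is \emph{light} or \emph{heavy}. A light piece has size $O(1)$. A heavy piece is small, lies within distance $2$ of a vertex of $P$, and has its boundary covered by $\partial P$ and $O(1)$ segments.
\item[(e)] A piece that is not small is a trapezoid, triangle or segment disjoint from $\inte U$. Each of its sides is vertical, is sliding, or has length $O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Cuts.} By Lemma~\ref{lem:free}(i), each grid square meets $O(1)$ edges of $P$ of length at least $1$. Each shorter edge meets $O(1)$ grid squares. So we can overlay $\partial P$ with any $O(n)$ grid squares in $\Ot(n)$ time.

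For each grid square containing a vertex of $P$, apply Lemma~\ref{lem:ring} to the nearby edges, with $c$ the center of the square and $r=3/4$. This gives a concentric square of side at most $3$, called a \emph{box}, whose boundary meets $\partial P$ in $O(1)$ points. An edge of $P$ with a point outside all open boxes has length at least $1/4$, so each grid square meets $O(1)$ such edges.

Let $\Sigma$ consist of three kinds of segments:
\begin{itemize}
\item the sides of the boxes;
\item the sides of the grid squares of $U$, minus the interiors of the boxes;
\item the walls of the vertical decomposition of $P\setminus\inte U$, where every grid point of this set on $\partial U$ counts as a vertex.
\end{itemize}
All vertices of $P\setminus\inte U$ lie on $\partial U$, so there are $O(n)$ walls. Consider a wall that is not on a grid line. It starts at one of $O(1)$ points on a horizontal side of a square of $U$, stays in one column of the grid, and enters no other square of $U$. Hence a grid square meets only those such walls that start at the nearest squares of $U$ above and below it. It follows that the arrangement of $\Sigma\cup\partial P$ has $O(n)$ size. Moreover, each grid square meets $O(1)$ of its vertices and edges that lie on $\Sigma$ or outside the boxes.

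\emph{Pieces.} Call the vertices and closed edges of this arrangement that lie in $\Sigma\cap P$ \emph{posts} and \emph{doors}, respectively. Call the closures of the components of $P\setminus\Sigma$ \emph{rooms}. A room is of one of three kinds. It lies in a box, in which case it is heavy. Or it lies in a grid square of $U$ outside the open boxes, and has size $O(1)$. Or it is a possibly degenerate trapezoid of the vertical decomposition.

Each door or post lies in $O(1)$ rooms. As $P$ is connected, each room contains a door or post, unless it is all of $P$. Together with the bounds above, this shows that each grid square meets $O(1)$ rooms. A room of the first two kinds contains $O(1)$ doors and posts, but a trapezoid may contain many. For each side of a trapezoid, we build a balanced binary tree whose leaves are the doors and posts on that side, in order. Each internal node stands for the smallest segment containing its leaves.

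The pieces are the rooms, doors, posts and tree segments, together with $\{s_A\}$ and $\{t_A\}$. In $H_P$ we join each door to its two posts, each room of the first two kinds to the doors and posts it contains, and each trapezoid to the roots of its trees. We also include the tree edges, and we join each of $\{s_A\}$, $\{t_A\}$ to one other piece containing it.

\emph{Properties.} Properties (a) and (d) hold by construction. For (e), a non-vertical side of a trapezoid lies on an edge of $P$ or on a side of a grid square, so Lemma~\ref{lem:free}(ii) applies. For (c), a grid square meets $O(1)$ trapezoids, and $O(1)$ segments on each level of their trees. We list the pieces by overlaying the given squares with the arrangement and descending the trees.

For (b), note that a tree segment containing $x$ is joined to its trapezoid through its ancestors, which all contain $x$. If $x\notin\Sigma$, exactly one room contains $x$, and we are done. Otherwise, let $\sigma$ be the post at $x$ or the door with $x$ in its relative interior. Every other door containing $x$ is adjacent to $\sigma$. Every room containing $x$ contains $\sigma$, and is joined to it directly or through tree segments containing $\sigma$.
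\end{proof}

Since $P$ and $Q$ are connected, property (b) implies that $H_P$ and $H_Q$ are connected.

\subsection{Listing the pairs that interact}
From now on, $\alpha$ denotes a piece of $P$ and $\beta$ a piece of $Q$. If their distance exceeds $D$, then $X(\alpha,\beta)=\alpha\times\beta$, which is nonempty and connected. There are few other pairs.

\begin{lemma}\label{lem:pairs}
In $\Ot(n)$ time we can compute a set $I$ of pairs $(\alpha,\beta)$ that contains $(\{s_A\},\{s_B\})$, $(\{t_A\},\{t_B\})$ and all pairs at distance at most $D$. In each pair of $I$, both pieces are small or both are light. Furthermore, $\sum_{(\alpha,\beta)\in I}(|\alpha|+|\beta|)=\Ot(n)$.
\end{lemma}
\begin{proof}
Mark one vertex of each small piece and all vertices of the other pieces. We claim that if $\alpha$ and $\beta$ are at distance at most $D$, then a marked vertex of one is within distance $O(1)$ of the other.

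This is clear if one of them is small. Otherwise both are convex. Then either a vertex of one is within distance $D$ of the other, or a side $f$ of $\alpha$ crosses a side $g$ of $\beta$. If $f$ or $g$ has length $O(1)$, the claim follows. If not, one of them, say $f$, is sliding, because they cannot both be vertical. Its translate $f'\subseteq\partial W$ is disjoint from $g\subseteq Q\subseteq\inte W$, and the two are at distance $O(1)$. This distance is attained at an endpoint of $f'$ or $g$, which proves the claim.

For each of the $O(n)$ marked vertices, we pair its piece with the pieces of the other robot that meet the $O(1)$ grid squares around it. By Lemma~\ref{lem:pieces}(c), this gives $O(n\log n)$ pairs, and each heavy piece occurs in $O(\log n)$ of them. We discard every pair of a heavy piece and a piece that is not small. By (d), (e) and the choice of $U$, such pieces are at distance more than $D$. Finally, we add the two special pairs.
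\end{proof}

\section{The main algorithm}
Let $\Gamma$ be the Cartesian product of $H_P$ and $H_Q$. Its nodes are the pairs $(\alpha,\beta)$, and two nodes are adjacent if they agree in one coordinate and are adjacent in the other. For adjacent nodes, one of the two sets $X(\cdot,\cdot)$ contains the other.

We define a second graph $\G$. \emph{Over} each node $(\alpha,\beta)$ of $\Gamma$, it has one vertex for every component of $X(\alpha,\beta)$. Two components over adjacent nodes are joined if one contains the other.

\begin{lemma}\label{lem:nerve}
Two vertices of $\G$ are connected in $\G$ if and only if they lie in the same component of $X(P,Q)$.
\end{lemma}
\begin{proof}
The vertices of $\G$ are finitely many compact connected sets covering $X(P,Q)$, and adjacent ones intersect. So it suffices to show that two vertices sharing a point $(x,y)$ are connected in $\G$. By Lemma~\ref{lem:pieces}(b), the nodes $(\alpha,\beta)$ with $x\in\alpha$ and $y\in\beta$ induce a connected subgraph of $\Gamma$. Along each edge of this subgraph, the components containing $(x,y)$ are joined in $\G$.
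\end{proof}

Both graphs may have quadratic size, and we never construct them. We represent the part of $\G$ over $I$ by sample configurations. The rest of $\G$ is a copy of $\Gamma-I$, which we handle combinatorially.

\subsection{Sampling the components}
\begin{lemma}\label{lem:sample}
Let $\sigma\subseteq P$ be a segment or a point, and let $b\subseteq Q$ be a polygonal set that is small or has size $O(1)$. In $O(|b|)$ time we can compute $O(|b|)$ configurations of $X(\sigma,b)$, at least one in each component. The same holds with the robots exchanged.
\end{lemma}
\begin{proof}
If $|b|=O(1)$, then $X(\sigma,b)$ has constant description and we compute it directly. Otherwise let $(x,y)\in X(\sigma,b)$. By~\eqref{eq:local}, on $b-x$ the set $\Omega$ coincides with the plane or with a wedge. Each of these is closed under translation in some direction. Moving $y$ in that direction until it reaches $\partial b$ keeps the configuration in $X(\sigma,b)$. So every component meets $X(\sigma,f)$ for some edge or vertex $f$ of $b$, and we sample the $O(1)$ components of each of these sets.
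\end{proof}

A \emph{task} $(a,b,\T)$ consists of two polygonal sets $a,b$ and a finite set $\T\subseteq X(a,b)$ of \emph{terminals}. Each of $a$ and $b$ contains $\Ot(1)$ designated segments or points, called its \emph{portals}. We require that for every terminal $(x,y)$, either $x$ lies on a portal of $a$ or $y$ lies on a portal of $b$. To \emph{solve} the task is to partition $\T$ according to the components of $X(a,b)$.

\subsection{Connecting the pairs that do not interact}
We use the deterministic structure of Holm et al.~\cite{HLT}. It maintains an $N$-node graph under edge insertions and deletions, and returns an identifier of the component of any node, in $O(\log^2N)$ amortized time per operation.

\begin{lemma}\label{lem:far}
In $\Ot(n)$ time we can partition the nodes of $\Gamma-I$ that have a neighbor in $I$ according to the components of $\Gamma-I$.
\end{lemma}
\begin{proof}
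Let $I_\alpha=\{\beta:(\alpha,\beta)\in I\}$, and fix a node $\beta_0$ of $H_Q$. To form $J_\alpha$, take $\beta_0$ and, for each $\alpha'$ equal or adjacent to $\alpha$, take all nodes of $I_{\alpha'}$ and their neighbors. Then remove the nodes of $I_\alpha$. Every node $(\alpha,\beta)$ that we must classify has $\beta\in J_\alpha$. As the degrees are bounded, $\sum_\alpha(|I_\alpha|+|J_\alpha|)=\Ot(n)$.

Store $H_Q$ in the dynamic structure. For each $\alpha$, delete the edges incident to $I_\alpha$, group the nodes of $J_\alpha$ by component, and restore the edges. Merge $(\alpha,\beta)$ with $(\alpha,\beta')$ when $\beta$ and $\beta'$ are in the same group. Also merge $(\alpha,\beta)$ with $(\alpha',\beta)$ when $\alpha,\alpha'$ are adjacent and $\beta\in J_\alpha\cap J_{\alpha'}$. Merged nodes are clearly connected in $\Gamma-I$.

Conversely, consider an edge of $\Gamma-I$ from $(\alpha,\beta)$ to $(\alpha',\beta)$. Since $H_Q$ is connected, the component of $\beta$ in $H_Q-(I_\alpha\cup I_{\alpha'})$ contains a node $\beta^*$ that is a neighbor of $I_\alpha\cup I_{\alpha'}$ or equals $\beta_0$. Then $\beta^*\in J_\alpha\cap J_{\alpha'}$, and the edge can be replaced by a detour through $(\alpha,\beta^*)$ and $(\alpha',\beta^*)$. Thus any path can be rerouted to change its first coordinate only along edges whose ends we merged. Between two such edges the path stays in one component of some $H_Q-I_\alpha$, so the ends of that stretch were merged too.
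\end{proof}

\subsection{Solving the pairs that interact}
If both pieces are light, then $X(\alpha,\beta)$ has constant description, and a task on it is solved in $O(1+|\T|)$ time. The following lemma covers the remaining pairs of $I$.

\begin{lemma}\label{lem:key}
Let $\alpha$ and $\beta$ be small pieces with $O(1)$ portals each. Any task $(\alpha,\beta,\T)$ can be solved in $\Ot(|\alpha|+|\beta|+|\T|)$ time.
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:key}}
The differences $y-x$ with $x\in\alpha$ and $y\in\beta$ lie in a square of side $6$. By~\eqref{eq:local}, we may replace $\Omega$ by the empty set, the plane or a wedge. We first treat a single linear constraint, and then reduce a wedge to this case by divide and conquer.

\paragraph{A linear constraint.}
Here each robot has a height, and the sum of the heights must stay nonnegative. We let the robots take turns climbing as high as they can. Related greedy arguments are known for the Fr\'echet distance of curves in one dimension~\cite{BK,BOS}.

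\begin{observation}\label{obs:linear}
Suppose $X(a,b)=\{(x,y)\in a\times b:f(x)+g(y)\ge0\}$ for given affine functions $f$ and $g$. Then any task $(a,b,\T)$ can be solved in $\Ot(|a|+|b|+|\T|)$ time.
\end{observation}
\begin{proof}
Triangulate $a$ and $b$ into simplicial complexes in which the endpoints of portals are vertices. Let $G_a$ and $G_b$ be the graphs of their vertices and edges. Let $G$ be the subgraph of their Cartesian product induced by the pairs with $f(x)+g(y)\ge0$.

For simplices $\sigma$ and $\tau$, the set $X(\sigma,\tau)$ is convex. If it is nonempty, it contains a pair of vertices maximizing $f$ and $g$, and each of its other vertex pairs is joined to this one by at most two edges of $G$. If two such sets intersect, they share a vertex pair of their common face. Hence the components of $X(a,b)$ correspond to those of $G$.

If a terminal $(x,y)$ has $x$ on a portal, we move $x$ to an endpoint of the portal maximizing $f$. We then move $y$ to a vertex maximizing $g$ in a simplex containing it. The other case is symmetric. Now all terminals are nodes of $G$, and they form $\Ot(1)$ groups, each with one coordinate in common.

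Order the vertices of $G_a$ by $f$, breaking ties arbitrarily. For $\theta\le f(x)$, let $\topv_\theta(x)$ be the highest vertex in the component of $x$ in the subgraph of $G_a$ induced by $\{f\ge\theta\}$. To evaluate it, we insert the vertices from highest to lowest and record the merges of components in a forest. A query is then a binary search among the ancestors of $x$, which takes logarithmic time. Define $\topv_\theta(y)$ in $G_b$ in the same way, using $g$.

Call a node $(x,y)$ of $G$ \emph{stable} if $x=\topv_{-g(y)}(x)$ and $y=\topv_{-f(x)}(y)$. We claim that each component of $G$ has at most one stable node. Let $(x,y)$ be stable. Let $C_a$ be the component of $x$ in $\{f\ge-g(y)\}$, and let $C_b$ be the component of $y$ in $\{g\ge-f(x)\}$. Suppose an edge of $G$ leads from $(x',y')\in C_a\times C_b$ to $(x'',y')$. Then $f(x'')\ge-g(y')\ge-g(y)$, so $x''\in C_a$. The same argument applies to the other coordinate. Thus the component of $(x,y)$ lies in $C_a\times C_b$, and $(x,y)$ is highest in it in both coordinates. This proves the claim.

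It remains to find a stable node in the component of each terminal. Consider a group with first coordinate $x_0$; the other groups are symmetric. For every vertex $y$ with $f(x_0)+g(y)\ge0$, put
\[
h(y)=\topv_{-g(y)}(x_0),\qquad \nxt(y)=\topv_{-f(h(y))}(y).
\]
With $y'=\nxt(y)$, the nodes $(x_0,y)$, $(h(y),y)$, $(h(y),y')$ and $(h(y'),y')$ lie in one component of $G$. The last step uses $g(y')\ge g(y)$. As $\nxt(y)$ is either $y$ or a higher vertex, these pointers form a forest. At a root $y^*$, the node $(h(y^*),y^*)$ is stable. So one traversal of the forest handles the whole group, in $\Ot(|b|)$ time.
\end{proof}

\paragraph{Splitting a task.}
Observation~\ref{obs:linear} settles the lemma unless $\Omega$ is a wedge other than a half-plane. In that case we translate $\beta$ and apply a linear map to both pieces, so that the constraint on $z=y-x$ becomes
\begin{equation}\label{eq:corner}
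(z_1\ge0\ \text{ and }\ z_2\ge0)\qquad\text{or else}\qquad(z_1\ge0\ \text{ or }\ z_2\ge0),
\end{equation}
according to whether the wedge is convex or reflex. Only $O(1)$ different linear maps occur. By Lemmas~\ref{lem:free}(i) and~\ref{lem:pieces}(d), and because the pieces are small, $\partial\alpha$ and $\partial\beta$ still have length $O(h)$ in every square of side $h$, now for all $h>0$. We may assume that each piece has at least one portal.

We \emph{split $a$ by a square $S$} by replacing a task $(a,b,\T)$ with two tasks, on $(a\cap S,b)$ and on $(a\setminus\inte S,b)$. Each old terminal goes to one task that contains it. For each segment or point $\sigma$ of $a\cap\partial S$, we sample $X(\sigma,b)$ as in Lemma~\ref{lem:sample} and make the samples terminals of both tasks. The two new sets of configurations are compact and cover $X(a,b)$, and each component of their intersection contains a sample. So merging the two solutions along the samples solves the original task. Splitting $b$ is symmetric.

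Every set $a$ that arises is obtained from $\alpha$ by a sequence of such splits. Its portals are the maximal segments and points of $a\cap\ell$, where $\ell$ ranges over the portals of $\alpha$ and the sides of the squares used. The same goes for $b$. The condition on terminals is therefore preserved, and we bound the number of portals below.

Call a task \emph{separated} if we are given two concentric squares, of different sizes, such that one of its two sets lies in the smaller square and the other avoids the interior of the larger.

\begin{observation}\label{obs:separated}
A separated task $(a,b,\T)$ can be solved in $\Ot(|a|+|b|+|\T|)$ time.
\end{observation}
\begin{proof}
Suppose $a$ lies in the smaller square; the other case is symmetric. The two diagonal lines of the squares cut $b$ into four closed parts. For $x\in a$ and $y$ in the right part we have $z_1>0$, and for $y$ in the left part we have $z_1<0$. In the other two parts, $z_2$ has a fixed nonzero sign. So on each part, the constraint~\eqref{eq:corner} is a single linear inequality or is constant, and Observation~\ref{obs:linear} applies.

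We still have to join the four solutions. The diagonals may meet $b$ in many segments, so we cannot make them all portals. However, on each of the $O(|b|)$ maximal segments or points $\tau$ of $b$ on a diagonal, both $z_1$ and $z_2$ have fixed nonzero signs. Hence $X(a,\tau)$ is either empty or equal to $a\times\tau$.

Every component of $a$ contains a portal. Indeed, a component that meets none of the boundaries of the squares used is open and closed in $\alpha$, and so equals $\alpha$. For each $\tau$ with $X(a,\tau)\ne\emptyset$, we pair one point of $\tau$ with one point of each portal of $a$. These $\Ot(|b|)$ configurations meet every component of every $X(a,\tau)$, and their first coordinates lie on portals of $a$. We add them as terminals to the parts containing them, solve the four tasks, and merge the solutions.
\end{proof}

\paragraph{The recursion.}
Let $N=|\alpha|+|\beta|$. Consider a task $(a,b,\T)$ at depth $d$ of the recursion, where each of $a$ and $b$ has been split $d$ times. Let $V$ be the multiset of the vertices of $\alpha$ in $a$ and the vertices of $\beta$ in $b$. We call $m=|V|$ the \emph{weight} of the task.

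Suppose $m\ge150$, and let $k=\lfloor m/50\rfloor$. Let $r^*$ be the least $r$ such that some square $S(c,r)$ contains $k$ points of $V$. Since $k\ge3$ and each point occurs at most twice in $V$, we have $r^*>0$.

We approximate this square as in~\cite{HM}. Sort $V$ by each coordinate and keep every $k$-th value. The kept values define $O(1)$ points, and an optimal square contains one of them. Trying each as a center, we find a square $S(c,r)$ with $r\le2r^*$ that contains at least $k$ points of $V$. The square $S(c,2r)$ is covered by $25$ squares of side less than $2r^*$, so it contains at most $25k\le m/2$ points of $V$.

The boundaries of $a$ and $b$ lie on $\partial\alpha$, $\partial\beta$ and the boundaries of $2d$ squares. Their length inside $S(c,2r)$ is therefore $O((d+1)r)$. Applying Lemma~\ref{lem:ring} to their edges and vertices gives squares $S^-\subsetneq S\subsetneq S^+$ whose boundaries meet them in $O(d+1)$ points. We split $a$ by $S$. In the task containing $a\cap S$ we split $b$ by $S^+$, and in the other task we split $b$ by $S^-$. This yields the four tasks
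\[
\begin{array}{ll}
(a\cap S,\ b\setminus\inte S^+), & \qquad(a\setminus\inte S,\ b\cap S^-),\\[3pt]
(a\cap S,\ b\cap S^+), & \qquad(a\setminus\inte S,\ b\setminus\inte S^-).
\end{array}
\]
The first two are separated, and we solve them by Observation~\ref{obs:separated}. We recurse on the last two. No point of $V$ lies in $S^+\setminus\inte S^-$, so their weights add up to $m$, and each weight is at most $m-k$. Thus the recursion has depth $O(\log N)$ and $O(N)$ tasks, and the weights on each level add up to at most $N$.

A split at depth $d$ creates $O(d+1)$ vertices and portals. It also increases by at most one the number of portals on each of the $O(d+1)$ earlier segments $\ell$. Hence a task of weight $m$ has $O(\log^2N)$ portals, as required, and its two sets have size $O(m+\log^2N)$.

If $m<150$, the sets have size $\Ot(1)$, and we solve the task by brute force. We triangulate both sets, compute the components of $X(\sigma,\tau)$ for all pairs of simplices, join them by inclusion, and locate the terminals. This takes $\Ot(1+|\T|)$ time.

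A task of weight $m$ thus creates $\Ot(m+1)$ terminals. It takes $\Ot(m+1)$ time, plus $\Ot(1)$ time for each terminal it receives. Each terminal is passed down $O(1)$ paths of the recursion tree. All merges can be done in one union--find structure. The total time is $\Ot(N+|\T|)$, where $\T$ is the original set of terminals. This proves Lemma~\ref{lem:key}.\qed

\subsection{Putting everything together}
We compute $H_P$, $H_Q$ and $I$ by Lemmas~\ref{lem:free}, \ref{lem:pieces} and~\ref{lem:pairs}. The portals of a piece are the adjacent segments and points contained in it, together with the piece itself if it is a segment or a point. So each piece has $O(1)$ portals.

Consider an edge of $\Gamma$ with at least one end in $I$. Up to symmetry, it joins $(\sigma,\beta)$ to $(\alpha,\beta)$, where $\sigma\subseteq\alpha$ is a segment or a point. We sample $X(\sigma,\beta)$ by Lemma~\ref{lem:sample} and make the samples terminals of both nodes. We also make $s$ and $t$ terminals of $(\{s_A\},\{s_B\})$ and $(\{t_A\},\{t_B\})$. By Lemma~\ref{lem:pairs}, there are $\Ot(n)$ terminals in total. We then merge terminals in three ways:
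\begin{enumerate}
\item For each node in $I$, we solve its task, directly or by Lemma~\ref{lem:key}, and merge the terminals in each component.
\item For each node outside $I$ that has terminals, we merge all of them.
\item We merge the terminals of nodes that Lemma~\ref{lem:far} places in the same component of $\Gamma-I$.
\end{enumerate}
This takes $\Ot(n)$ time. We answer yes if $s$ and $t$ have been merged.

Every merge joins configurations in the same component of $X(P,Q)$. Conversely, suppose $s$ and $t$ lie in the same component. By Lemma~\ref{lem:nerve}, a path in $\G$ joins the vertices $\{s\}$ and $\{t\}$ over the two special nodes. For each edge of this path with an end over $I$, some sample lies in both of its ends and is a terminal of both nodes. Each maximal subpath over nodes outside $I$ is a path in $\Gamma-I$ between two neighbors of $I$. So the three steps merge $s$ with $t$, and we have proved the theorem.

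\main*

The proof uses only that $\Omega$ is a fixed closed polygonal region that is locally a wedge along its boundary and contains all sufficiently long vectors. It also works if $\Omega$ is bounded instead. In that case the pairs outside $I$ have no free configurations, and we omit steps 2 and 3. In particular, the same time bound holds for two convex robots that must stay within a fixed distance of each other in a polygonal norm, provided the tether is longer than their distance in every touching position. Our method does not cover curved robots, and it does not remove the dependence of the constant on the shapes and relative size of the robots.

\begin{thebibliography}{99}
\bibitem{AH} M. Abrahamsen and D. Halperin. Ten problems in geobotics. arXiv:2408.12657, 2024.

\bibitem{ABHSS} P. K. Agarwal, M. de Berg, B. Holmgren, A. Steiger, and M. Struijs. Optimal motion planning for two square robots in a rectilinear environment. In \emph{Proc.\ SoCG}, 2025.

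\bibitem{AHSS} P. K. Agarwal, D. Halperin, M. Sharir, and A. Steiger. Near-optimal min-sum motion planning for two square robots in a polygonal environment. In \emph{Proc.\ SODA}, 2024. arXiv:2310.20615.

\bibitem{ABSSV} B. Aronov, M. de Berg, A. F. van der Stappen, P. \v{S}vestka, and J. Vleugels. Motion planning for multiple robots. \emph{Discrete Comput.\ Geom.}, 22:505--525, 1999.

\bibitem{BLLSX} S. Bandyapadhyay, W. Lochet, D. Lokshtanov, S. Saurabh, and J. Xue. Euclidean bottleneck Steiner tree is fixed-parameter tractable. arXiv:2312.01589, 2023.

\bibitem{BLSX} S. Bandyapadhyay, W. Lochet, S. Saurabh, and J. Xue. FPTAS for polygonal multi-robot motion planning. arXiv:2610.20244, 2026.

\bibitem{BCKO} M. de Berg, O. Cheong, M. van Kreveld, and M. Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, third edition, 2008.

\bibitem{BK} K. Bringmann and M. K\"unnemann. Improved approximation for Fr\'echet distance on $c$-packed curves matching conditional lower bounds. \emph{Int.\ J.\ Comput.\ Geom.\ Appl.}, 27:85--120, 2017.

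\bibitem{BOS} K. Buchin, T. Ophelders, and B. Speckmann. SETH says: Weak Fr\'echet distance is faster, but only if it is continuous and in one dimension. In \emph{Proc.\ SODA}, 2019.

\bibitem{DHW} A. Driemel, S. Har-Peled, and C. Wenk. Approximating the Fr\'echet distance for realistic curves in near linear time. \emph{Discrete Comput.\ Geom.}, 48:94--127, 2012.

\bibitem{Fischer} N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.

\bibitem{HP} S. Har-Peled. Separator for $c$-packed segments and curves. arXiv:2604.04011, 2026.

\bibitem{HM} S. Har-Peled and S. Mazumdar. Fast algorithms for computing the smallest $k$-enclosing circle. \emph{Algorithmica}, 41:147--157, 2005.

\bibitem{HR} S. Har-Peled and B. Raichel. The Fr\'echet distance revisited and extended. \emph{ACM Trans.\ Algorithms}, 10(1), 2014.

\bibitem{HLT} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J.\ ACM}, 48:723--760, 2001.

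\bibitem{KLPS} K. Kedem, R. Livne, J. Pach, and M. Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. \emph{Discrete Comput.\ Geom.}, 1:59--71, 1986.

\bibitem{SS83} J. T. Schwartz and M. Sharir. On the piano movers' problem: III. Coordinating the motion of several independent bodies. \emph{Int.\ J.\ Robotics Res.}, 2(3):46--75, 1983.

\bibitem{SS91} M. Sharir and S. Sifrony. Coordinated motion planning for two independent robots. \emph{Ann.\ Math.\ Artif.\ Intell.}, 3:107--130, 1991.

\bibitem{SH} K. Solovey and D. Halperin. On the hardness of unlabeled multi-robot motion planning. \emph{Int.\ J.\ Robotics Res.}, 35:1750--1759, 2016.

\bibitem{Yap} C.-K. Yap. Coordinating the motion of several discs. Technical report, Courant Institute, New York University, 1984.
\end{thebibliography}

\end{document}
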